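\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\kbar}{{\bar k}}
\DeclareMathOperator{\bPic}{{\bf Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
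\newtheorem{corollary}[equation]{Corollary}

\title{Stably irrational threefolds that are rational at all places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E08. Secondary: 14G12, 14C25, 11G30.}

\begin{document}

\begin{abstract}
Over every global field we construct smooth complete intersections of two quadrics in \(\P^5\) that are unirational, rational over every completion and modulo every prime, but not stably rational. They can be prescribed approximately at finitely many places, and we give explicit equations over \(\Q\). In characteristic different from \(2\), we also show that every smooth intersection of two quadrics in \(\P^5\) has infinitely many twists that are rational at all places but not stably rational.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety over a global field \(k\) may be rational over every completion \(k_v\) without being rational over \(k\). How common is this, and how far from rational can such a variety be?

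The first examples were surfaces whose irrationality is detected by the Brauer group \cite[Example 3.3]{CoTs}. Frei and Ji \cite{FJ} found an example with no Brauer obstruction: a \(\Q\)-unirational complete intersection of two quadrics in \(\P^5_\Q\) that is irrational, but is rational at all places and modulo all odd primes. Their proof rests on computing the Mordell--Weil rank of a particular genus \(2\) Jacobian. Kunyavskii \cite{Ku} then gave toric examples over every global field, and surface examples in characteristic \(\ne2\). His toric varieties are not even stably rational, because of the Galois action on their geometric Picard groups; no condition is imposed on their reductions.

We return to intersections of two quadrics, where the geometric Picard group is \(\Z\). The \emph{reduction} of \(X\subset\P^5_k\) at a finite place \(v\) is the special fiber of its closure in \(\P^5_{\cO_v}\). Closeness is measured in the Grassmannian of pencils of quadrics. Recall that stably rational varieties are retract rational.

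\begin{theorem}\label{thm:main}
Let \(k\) be a global field of any characteristic and \(S\) a finite set of places. For each \(v\in S\), let \(X_v\subset\P^5_{k_v}\) be a \(k_v\)-rational smooth complete intersection of two quadrics. Then there is a smooth complete intersection of two quadrics \(X\subset\P^5_k\), arbitrarily close to \(X_v\) for all \(v\in S\), such that:
\begin{enumerate}
\item \(X\) is \(k\)-unirational, and \(k_v\)-rational for every place \(v\);
\item at every finite place \(v\notin S\), the reduction of \(X\) is a geometrically integral \(\F_v\)-rational complete intersection of two quadrics;
\item \(X\) is not retract rational, hence not stably rational, over \(k\).
\end{enumerate}
\end{theorem}

For \(S=\emptyset\) all the reductions are rational. For \(S\neq\emptyset\) the theorem shows that violations of the local-to-global principle are Zariski dense in moduli. Assertion (3) is strictly stronger than irrationality within this class of threefolds: Tschinkel and Zhang \cite[Example 5.2]{TZ} have found one over \(\Q\) that is stably rational and irrational. Our construction can be carried out with small coefficients.

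\begin{theorem}\label{thm:example}
Let \(\mathcal X\subset\P^5_\Z\) be defined by
\begin{align*}
Q_1&=x_1x_2+x_3x_4+x_5^2+x_5x_6+x_6^2,\\
Q_2&=x_1(x_1-x_2-x_3-2x_4+x_5+x_6)+x_3(x_2+x_3+x_4)+x_4(2x_2-2x_5-x_6).
\end{align*}
Then \(X=\mathcal X_\Q\) is a smooth \(\Q\)-unirational threefold that is rational over \(\mathbb R\) and over every \(\Q_p\), but is not retract rational over \(\Q\). The fiber \(\mathcal X_{\F_p}\) is \(\F_p\)-rational for every prime \(p\), including \(p=2\).
\end{theorem}

A second construction reaches every geometric isomorphism class.

\begin{theorem}\label{thm:twists}
Let \(k\) be a global field of characteristic \(\neq2\), and let \(X_0\subset\P^5_k\) be any smooth complete intersection of two quadrics. There are infinitely many pairwise non-isomorphic complete intersections of two quadrics \(X\subset\P^5_k\), isomorphic to \(X_0\) over \(\kbar\), that are \(k_v\)-rational for all \(v\) but not retract rational over \(k\). They are \(k\)-unirational if \(k\) is a function field, or if the pencil of \(X_0\) has a singular member over an extension of odd degree.
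\end{theorem}

By Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW}, these threefolds are rational exactly when they contain a line. So we must make the Hasse principle for lines fail. (Jahnel and Loughran \cite{JL} mention unpublished examples of such a failure over \(\Q\), due to Testa.) For Theorems~\ref{thm:main} and~\ref{thm:example} we compare two quadrics of the pencil with the same discriminant. This gives a reciprocity obstruction of spinor norm type, in the spirit of \cite{BSD,CTX}, and no rank has to be computed. The genus \(2\) curve attached to Theorem~\ref{thm:example} has rational points, a case that the method of \cite{FJ} does not cover. For Theorem~\ref{thm:twists} we combine a device of Neukirch \cite{Ne} with the variation of the Cassels--Tate pairing under quadratic twist, due to Smith \cite{Sm} and Morgan \cite{Mo}. Kim and Yu \cite{KY} use that variation to produce large Tate--Shafarevich groups for elliptic curves and for certain abelian varieties with rational \(2\)-torsion. To pass from the absence of lines to stable irrationality, we apply the symmetric decomposition of the diagonal of Voisin \cite{Vo} and Shen \cite{Sh} to the torsors of \cite{HT,BW}.

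The same criterion, with known Selmer averages, gives a positive proportion of violations in a natural family. Let \(C\) run over the genus \(2\) curves over \(\Q\) with a marked rational Weierstrass point, ordered by height as in \cite{BG}. Each \(\xi\in\Sel_2(\Jac C)\) gives an intersection of two quadrics \(X_{C,\xi}\) that is \(\Q\)-unirational and rational at all places (Section~\ref{sec:proof-twists}).

\begin{corollary}\label{cor:proportion}
The pairs \((C,\xi)\) for which \(X_{C,\xi}\) is not retract rational over \(\Q\) have lower density at least \(2/9\).
\end{corollary}

We do not prove a positive proportion among all pencils ordered by the size of their coefficients. Nor do we prove unirationality in the remaining cases of Theorem~\ref{thm:twists}; by \cite{MS}, it would follow from the finiteness of Tate--Shafarevich groups.

\section{Intersections of two quadrics in \(\P^5\) and their lines}\label{sec:background}

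Let \(k\) be a field, \(X=\{Q_1=Q_2=0\}\subset\P^5_k\) a smooth complete intersection, and \(F\) its variety of lines.

\begin{theorem}[{\cite{Re,Wa,HT}, \cite[Theorem A and Section 4]{BW}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item \(F\) is a torsor under an abelian surface \(J\), and \(T_pJ\otimes\Q_p\cong H^3(X_\kbar,\Q_p(2))\) for every prime \(p\neq\operatorname{char}k\). If \(\operatorname{char}k\ne2\), then \(J\) is the Jacobian of \(C:z^2=-\det(M_1-tM_2)\), where \(M_i\) is the Hessian matrix of \(Q_i\).
\item \(X\) is \(k\)-rational if and only if \(F(k)\ne\emptyset\), and \(k\)-unirational if and only if \(X(k)\neq\emptyset\).
\end{enumerate}
\end{theorem}

\subsection{A criterion for stable irrationality}

For cycle classes \(a,b\) on \(T\times F\), with \(T\) regular and projective over \(k\), put
\[
a*_Tb=\mathrm{pr}_{23*}(\mathrm{pr}_{12}^*a\cdot \mathrm{pr}_{13}^*b)\in\CH(F\times F).
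\]
If \(a\) and \(b\) are line bundles, this also makes sense for singular \(T\). Let \(U\subset X\times F\) be the universal line and \(I=U*_XU\in\Pic(F\times F)\) the incidence class. Let \(\theta\in\NS(F_\kbar)\) be the class of \(I|_{\{\ell\}\times F}\). A \(1\)-cycle of degree \(d\) on \(X_\kbar\) is numerically equivalent to \(d\) times a line, so \(U\) sends it to a divisor of class \(d\theta\). In particular the Pl\"ucker bundle has class \(4\theta\).

The class \(\theta\) is a principal polarization, and the \(k\)-morphism \(F\to\bPic^\theta_F\) defined by \(I\) is an isomorphism. In characteristic \(0\) this is classical \cite[Chapter 6, Section 3]{GH}. The general case follows by lifting \(X_\kbar\) to characteristic \(0\), since a morphism of abelian schemes over a discrete valuation ring is an isomorphism if it is one generically. Using inversion and the Pl\"ucker bundle, we obtain
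\begin{equation}\label{eq:odd}
4[F]=0\ \text{ in } H^1(k,J),\qquad \bPic_F^{n\theta}\cong F\ \text{ over \(k\) for odd \(n\)}.
\end{equation}

\begin{proposition}\label{prop:criterion}
Let \(k\) be a global field. If \(X\) is retract rational and \(F(k)=\emptyset\), then \(F\) carries a divisor defined over \(k\) whose class in \(\NS(F_\kbar)\) is not divisible by \(2\).
\end{proposition}

\begin{proof}
By \cite[Proposition 1.4 and Lemme 1.5]{CTP}, there are a zero-cycle \(z_0\) and a divisor \(D\) on \(X\) such that the class \(\Delta_X-X\times z_0\) is supported on \(D\times X\). We first symmetrize this decomposition, following the idea of \cite{Vo,Sh}.

By embedded resolution of surfaces \cite{CJS}, there is a projective birational morphism \(\pi\colon Y\to X\), with \(Y\) regular, such that \(\pi^{-1}(D)\) is a strict normal crossings divisor. Let \(\iota_i\colon D_i\to Y\) be its components. (Regular \(k\)-varieties are limits of smooth varieties over the prime field, so the usual intersection theory applies to them.) By the localization sequence, the pullback of \(\Delta_X-X\times z_0\) to \(Y\times X\) equals \(\sum_i(\iota_i\times1)_*Z_i\) for some \(Z_i\in\CH^2(D_i\times X)\). Composing with \(U\) gives
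\[
(\pi\times1)^*U-\mathrm{pr}_F^*\eta=\sum_i(\iota_i\times1)_*L_i,
\qquad \eta\in\CH^2(F),\quad L_i\in\Pic(D_i\times F).
\]
On the fibers over \(D_i\), the bundle \(L_i\) has class a multiple of \(\theta\), since its generic fiber comes from a \(1\)-cycle on \(X\).

Take the \(*_Y\)-square of both sides. On the left we get \(I\), because the terms containing \(\eta\) vanish for dimension reasons. On the right, the \(i\)th diagonal term is an integral combination of classes \(L_i*_BL_i\), where \(B\) runs over the components of a divisor representing the normal bundle of \(D_i\). The two cross terms for \(i\ne j\) add up to
\[
(L_i+L_j)*_B(L_i+L_j)-L_i*_BL_i-L_j*_BL_j,\qquad B=D_i\cap D_j.
\]
Thus \(I\) is an integral combination of classes \(L*_BL\), where \(B\) is an integral projective curve over \(k\) and \(L\in\Pic(B\times F)\) defines a morphism \(\varphi\colon B\to\bPic_F^{d\theta}\) for some \(d\).

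For such a pair, let \(e\) be the degree of \(L\) on \(B\times\{\ell\}\). Then \(L*_BL\) defines a \(k\)-morphism \(\psi\colon F\to\bPic_F^{de\theta}\), which sends \(\ell\) to the sum of the values of \(\varphi\) on a divisor of \(L|_{B\times\{\ell\}}\). Since \(I\) has fiber class \(\theta\), there is a pair \((B,L)\) with \(de\) odd. Fix it. By \eqref{eq:odd}, we may regard \(\varphi_*[B]\) as a divisor on \(F\), and \(\psi\) as a morphism \(F\to F\).

Write \([B_\kbar]=\sum m_j[B_j]\), and let \(\varphi_j\) be the homomorphism induced by \(\varphi\) from the Jacobian of the normalization of \(B_j\) to \(J^\vee=\bPic^0_F\). Up to sign, the linear part of \(\psi\) is \(\sum m_j\varphi_j\varphi_j^\vee\colon J\to J^\vee\). The same formula attaches a homomorphism to any \(1\)-cycle on \(J^\vee_\kbar\), additively. On Tate modules, this homomorphism is the pairing on \(H^1(J_\kbar^\vee)\) given by cup product with the cycle class. So it depends only on the N\'eron--Severi class of the cycle.

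Suppose that the class of \(\varphi_*[B]\) is divisible by \(2\). Then the linear part of \(\psi\colon F\to F\) kills the group scheme \(J[2]\), so it equals \(2\beta\) with \(\beta\in\End_kJ\). Hence \([F]=2\beta[F]=4\beta^2[F]=0\), a contradiction.
\end{proof}

\begin{corollary}\label{cor:criterion}
If \(k\) is a global field, \(\End_kJ=\Z\), and \(F(k)=\emptyset\), then \(X\) is not retract rational.
\end{corollary}

\begin{proof}
Every divisor on \(F\) has class \(n\theta\) for some \(n\) and gives a \(k\)-point of \(\bPic^{n\theta}_F\). By \eqref{eq:odd}, \(n\) is even. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Reductions with at most one node}

Call an intersection of two quadrics in \(\P^5\) \emph{mild} if the scheme defined by the two forms and the \(2\times2\) minors of their Jacobian matrix has length at most \(1\). Equivalently, it is a threefold that is smooth or has a single ordinary double point. Mildness is an open condition in families. A mild intersection is geometrically normal, hence geometrically integral. A singular example is
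\begin{equation}\label{eq:nodal}
x_5x_6+q(x_1,\dots,x_4)=x_1x_2+x_3x_4+x_5^2=0,
\end{equation}
where \(q\) cuts out a smooth curve on the quadric surface \(x_1x_2+x_3x_4=0\). Such a \(q\) exists over every field: embed an elliptic curve with two rational points in \(\P^1\times\P^1\).

\begin{lemma}\label{lem:mild}
\leavevmode
\begin{enumerate}
\item A mild intersection over a finite field \(\kappa\) is \(\kappa\)-rational and contains a \(\kappa\)-line in its smooth locus.
\item Consider a flat complete intersection of two quadrics in \(\P^5_{\cO_v}\). Every \(\F_v\)-line in the smooth locus of its special fiber lifts to a \(k_v\)-line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The smooth case follows from Lang's theorem and Theorem~\ref{thm:known}. Otherwise the node is rational, and the equations can be written \(x_5x_6+q_1=q_2=0\) with \(q_i\in\kappa[x_1,\dots,x_5]\). Projection from the node identifies the loci \(x_5\ne0\) in the threefold and in the quadric \(Y=\{q_2=0\}\subset\P^4\). The surface \(\Sigma=Y\cap\{x_5=0\}\) is the projectivized tangent cone at the node, so it is smooth. Therefore \(Y\) is smooth, and hence \(\kappa\)-rational.

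The genus one curve \(\Sigma\cap\{q_1=0\}\) is smooth, since a singular point of it would give a second singular point of the threefold for a suitable value of \(x_6\). So this curve has a \(\kappa\)-point \(y\). The lines of \(Y\) through \(y\) form a smooth conic, which has at least three \(\kappa\)-points, and only two of these lines lie in \(\Sigma\). On any other one, \(x_5\) divides \(q_1\). Setting \(x_6=-q_1/x_5\) lifts it to a line missing the node.

(2) The normal bundle of the line is a subbundle of \(\cO(1)^4\) of rank \(2\) and degree \(0\), so its \(H^1\) vanishes. The relative scheme of lines is therefore smooth at this point, and Hensel's lemma applies.
\end{proof}

\section{Construction of the examples}\label{sec:construction}

\subsection{An invariant of lines on a quadric}\label{sec:invariant}

Let \(K=k(\alpha)\) be a separable quadratic extension of a field \(k\), and put
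\begin{equation}\label{eq:Q}
Q=x_1x_2+x_3x_4+N(x_5,x_6),\qquad N(x_5,x_6)=N_{K/k}(x_5+x_6\alpha).
\end{equation}
Call \(\omega=m\wedge m'\neq0\) \emph{isotropic} if \(Q\) vanishes on the span of \(m,m'\in k^6\). Write \(p_{ij}=x_i\wedge x_j\) for the Pl\"ucker coordinates.

\begin{lemma}\label{lem:epsilon}
If \(\omega\) is isotropic, then \(p_{13},p_{41},p_{32},p_{24}\) do not all vanish at \(\omega\). Their nonzero values all have the same class \(\varepsilon(\omega)\in k^\times/N_{K/k}K^\times\).
\end{lemma}

\begin{proof}
As \(N\) is anisotropic, \(x_1,\dots,x_4\) span the dual of the plane of \(\omega\). If the four coordinates vanished, then one of the pairs \((x_1,x_2)\), \((x_3,x_4)\) would vanish on the plane, say the second. Then \(x_1,x_2\) would be coordinates on the plane, and \(N\) would restrict to \(-x_1x_2\). This is impossible for an anisotropic form.

The swaps \(x_1\leftrightarrow x_2\) and \(x_3\leftrightarrow x_4\) permute the four coordinates transitively, up to a common sign. After scaling, we may therefore assume that \((x_1,x_3)\) takes the values \((1,0)\) and \((0,1)\) on \(m\) and \(m'\). Let \(\zeta,\zeta'\in K\) be the values of \(x_5+x_6\alpha\) on \(m,m'\), and put \(s=x_2(m')\). Isotropy gives \(x_2(m)=-N\zeta\), \(x_4(m')=-N\zeta'\), and \(x_4(m)=-s-\operatorname{Tr}(\zeta\bar\zeta')\). Hence
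\[
(p_{13},p_{41},p_{32},p_{24})=\bigl(1,\ N\zeta',\ N\zeta,\ N(s+\zeta\bar\zeta')\bigr).\qedhere
\]
\end{proof}

Now let \(k\) be global. The invariant \(\varepsilon\) is also defined over \(k_v\) when \(v\) does not split in \(K\).

\begin{lemma}\label{lem:local}
Let \(v\) be a place that does not split in \(K\).
\begin{enumerate}
\item The function \(\varepsilon\) is locally constant. Moreover, there is an open neighborhood \(\mathcal U_v\) of \(1\) in \(\GL_6(k_v)\) such that \(\varepsilon(g\omega)=\varepsilon(\omega)\) whenever \(g\in\mathcal U_v\) and both \(\omega\) and \(g\omega\) are isotropic.
\item Suppose \(v\) is finite and \(Q\) is \(v\)-integral with nondegenerate reduction. Then \(\varepsilon(\omega)=1\) for every primitive isotropic \(\omega\in\bigwedge^2\cO_v^6\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the compact set of isotropic \(\omega\) of norm \(1\), the largest of the four coordinates is bounded away from \(0\). A small perturbation multiplies this coordinate by an element close to \(1\), and the norm group is open.

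(2) By Lemma~\ref{lem:epsilon} over \(\F_v\), one of the four coordinates is a unit. Units are norms from the unramified extension \(K_v\).
\end{proof}

For matrices \(a,b\), put \(X_{a,b}=\{Q\circ a=Q\circ b=0\}\). If \(a,b\) are invertible and \(\ell\subset X_{a,b}\) is a line with Pl\"ucker vector \(\omega\), set
\[
\rho(\ell)=\varepsilon(b\omega)/\varepsilon(a\omega).
\]
This class is unchanged when \(a\), \(b\), or \(\omega\) is scaled. By the reciprocity law, no element of \(k^\times\) fails to be a local norm at exactly one place. This proves the following.

\begin{corollary}\label{cor:reciprocity}
Let \(a,b\in\GL_6(k)\). Suppose that \(\rho\ne1\) on all \(k_{v_0}\)-lines of \(X_{a,b}\) for one nonsplit place \(v_0\), and that \(\rho=1\) on all \(k_v\)-lines for every other nonsplit place \(v\). Then \(X_{a,b}\) contains no \(k\)-line.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:example}}

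One computes
\[
f(t)=-\det(M_1-tM_2)=t^2(t^2-9)(t^2+2t+2)-3,\qquad \disc f=2^{12}\cdot3^3\cdot1306013.
\]
The last factor is not a square and has no prime divisor below \(110\), so it is squarefree. Thus \(X\) is smooth. It contains \([0:1:0:0:0:0]\), so it is \(\Q\)-unirational. It also contains the real line joining this point to \([0:0:-2\sqrt3:\sqrt3:\sqrt3-1:2]\).

We claim that every fiber \(\mathcal X_{\F_p}\) is rational and has an \(\F_p\)-line in its smooth locus.
\begin{itemize}
\item For \(p\ge5\) we have \(p^2\nmid\disc f\). So \(f\) has at most one multiple root modulo \(p\), this root is double, and the corresponding quadric has rank \(5\). The fiber is therefore mild.
\item For \(p=2\), the polar form of \(Q_2\) is nondegenerate, and that of \(Q_1+tQ_2\) is degenerate only when \(t^3+t^2+1=0\). Its radical is then a line, which meets \(Q_2=0\) at \([0:t^4:0:1:t:0]\) and \([1:t^6:t^4:1:0:t]\). At these points \(Q_1\) equals \(t^2\) and \(t^3\). So the fiber is smooth.
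\item For \(p=3\), the only multiple root is \(t=0\), and the only singular point of the fiber is the vertex \(o=[0:0:0:0:1:1]\) of the rank \(5\) quadric \(Q_1\). So the fiber is geometrically integral. As \(Q_2\) is smooth at \(o\), projection from \(o\) is birational onto a smooth quadric threefold. The line \(x_3=x_6=x_1+x_2=x_1-x_5=0\) lies in the fiber and misses \(o\).
\end{itemize}
Lemma~\ref{lem:mild} now gives the claim, and shows that \(X\) is rational over every \(\Q_p\).

Next we show that \(X\) has no \(\Q\)-line. The form \(Q=Q_1\) is \eqref{eq:Q} for \(K=\Q(\sqrt{-3})\). Define
\begin{align*}
g(x)&=(3x_4-x_1,\ 2x_2-2x_1+x_3-2x_5-x_6,\ x_3,\\
&\qquad 3x_2-3x_1+2x_3+x_4-2x_5-x_6,\ x_3+x_5,\ x_1+x_6),\\
h(x)&=(-x_1,\ x_1-x_2+x_3+x_5+2x_6,\ x_3,\ x_4-x_3-2x_5-x_6,\ x_3+x_5,\ x_1+x_6).
\end{align*}
Then \(g,h\in\GL_6(\Z)\), \(g\equiv h\pmod3\), \(Q\circ g=Q_1+3Q_2\), and \(Q\circ h=Q\). Thus \(X=X_{1,g}\). By Lemma~\ref{lem:local}(2), \(\rho=1\) at every inert prime.

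At the real place, it suffices to evaluate \(\rho\) on the dense set of lines where \(p_{13}(\omega)\) and \(p_{13}(g\omega)\) are both nonzero. The ratio \(p_{13}(g\omega)/p_{13}(\omega)\) is the value of \((3x_4-x_1)/x_1\) at the point where the line meets \(x_3=0\). Eliminating \(x_2\) from the equations of \(X\cap\{x_3=0\}\) gives
\[
(3x_4-x_1)\bigl(N(x_5,x_6)+N(x_1+x_5,x_6)+x_1^2\bigr)=x_1N(x_5,x_1+x_6).
\]
So the ratio is positive, and \(\rho=1\).

At \(3\), a primitive vector reducing to \(o\) has \(Q\equiv3\pmod9\). Hence the reduction of a \(\Q_3\)-line on \(Q\) misses \(o\), and \(x_1,\dots,x_4\) span the dual of its plane. Since \(N\equiv(x_5-x_6)^2\pmod 3\), the first paragraph of the proof of Lemma~\ref{lem:epsilon} still applies. It shows that one of the four coordinates of any primitive isotropic bivector is a unit. Take \(\omega\) primitive. Then \(g\omega\equiv h\omega\pmod3\), so \(\varepsilon(g\omega)=\varepsilon(h\omega)\). Moreover \(\varepsilon\circ h=-\varepsilon\): this holds where \(p_{13}\ne0\) because \(p_{13}\circ h=-p_{13}\), and hence everywhere by continuity. Thus \(\rho\) is the class of \(-1\), which is not a norm from \(\Q_3(\sqrt{-3})\). Corollary~\ref{cor:reciprocity} gives \(F(\Q)=\emptyset\).

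Finally we compute \(\End_\Q J\). Over \(\Q_3\), the polynomial \(f\) is the product of an Eisenstein quartic and an irreducible unramified quadratic, while \(f\equiv(t^3+t^2+1)^2\pmod2\). So \(f\) is irreducible. Inertia at \(3\) gives a \(4\)-cycle, which excludes blocks of size \(3\) for the Galois group. Modulo \(7\) there is exactly one root, which excludes blocks of size \(2\). A prime factor of \(1306013\) gives a transposition. Hence the Galois group is \(S_6\), whose commutant on \(J[2]\) is \(\F_2\). Therefore \(\End_\Q J=\Z\), and Corollary~\ref{cor:criterion} applies.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Each \(X_v\) contains a \(k_v\)-line. This is an open condition, since the relative variety of lines is smooth, so we may perturb the \(X_v\). By Lemma~\ref{lem:mild} we may also add a place \(v\) to \(S\), provided we choose a smooth \(X_v\) that contains a line and, if \(v\) is finite, has mild reduction. Such an \(X_v\) always exists; at a finite place, lift \eqref{eq:nodal}.

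\smallskip\noindent\emph{Step 1: enlarging \(S\).}
Consider a quadric in \(\P^5\) with at most one singular point. By Bertini's theorem its general quadric section is smooth, and the singular sections lie on a hypersurface of bounded degree. So there is an absolute constant \(c_0\) such that it has a smooth quadric section over any field with more than \(c_0\) elements. Add to \(S\) the archimedean places and those with \(\#\F_v\le c_0\).

We add further places to force \(\End_kJ=\Z\). Fix a prime \(p\ne\operatorname{char}k\). Our threefolds include the quadric sections of a smooth quadric fourfold, whose \(H^3\) is zero. Hence the monodromy of the universal family acts absolutely irreducibly on \(T_pJ\otimes\Q_p\), by the theory of Lefschetz pencils \cite[Section 5]{De}. The \(\Z_p\)-span of the monodromy group therefore contains \(p^n\End(T_pJ)\) for some \(n\). Let \(G\) be the monodromy group over \(k\) of \(J[p^{n+1}]\). By Nakayama's lemma, any member of the family over \(k\) with Galois image \(G\) has \(\End_kJ=\Z\).

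Hilbert's irreducibility theorem provides one such member \(X'\). Choose places outside \(S\), of good reduction for \(X'\), whose Frobenius elements represent all conjugacy classes of \(G\). Add them to \(S\), with \(X_v=X'_{k_v}\). If \(X\) is close to \(X'\) at these places, its Galois image meets every conjugacy class of \(G\), so it equals \(G\).

\smallskip\noindent\emph{Step 2: choosing a point and a quadric.}
Choose \(P\in k^6\setminus\{0\}\) whose class is close to a point of \(X_v\) for each \(v\in S\). After a small perturbation, each \(X_v\) contains \([P]\) and lies on a smooth quadric. This quadric contains a line, so a multiple of its equation is the sum of two hyperbolic planes and the norm form of an \'etale quadratic \(k_v\)-algebra. Choose a separable quadratic field extension \(K/k\) with these completions, and let \(Q\) be as in \eqref{eq:Q}. For every \(v\in S\) we now have:
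\begin{equation}\label{eq:star}
\text{\([P]\in X_v\), and the pencil of \(X_v\) contains \(Q\circ a_v\) for some \(a_v\in\GL_6(k_v)\).}
\end{equation}

\smallskip\noindent\emph{Step 3: the parameter space.}
Let \(R\subset\P^{35}\) be the \(k\)-rational quadric of matrices \(a\) with \(Q(aP)=0\). Let \(V\subset R\times R\) be the open set where \(X_{a,b}\) is mild and disjoint from \(\P(\ker a)\) and \(\P(\ker b)\). We claim that the complement of \(V\) has codimension at least \(2\). We check this over \(\kbar\).

Where \(a\) and \(b\) are invertible, \((a,b)\mapsto(Q\circ a,Q\circ b)\) is a smooth map from the product of the affine cones to the space of pairs of forms vanishing at \(P\). In the target, the pairs singular at \([P]\) have codimension \(4\). The pairs singular at some other point are the image of an irreducible incidence variety. The closure of this image is a proper subvariety by Bertini's theorem, and it contains a mild pair by \eqref{eq:nodal}. So the non-mild pairs have codimension at least \(2\).

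The divisor \(\det a=0\) in \(R\) is irreducible, as one sees by fixing the nonzero vector \(aP\). It contains a matrix \(a\) of rank \(5\), with \(aP\ne0\), whose image is a hyperplane not tangent to \(Q\). Then \(\P(\ker a)\) is the only singular point of \(Q\circ a\). For general \(b\in R\), the intersection \(X_{a,b}\) is smooth and misses this point. Thus \(V\) meets the divisor \(\det a=0\) in \(R\times R\), and likewise the divisor \(\det b=0\). This proves the claim.

Fix \(m_\infty\in V(k)\) with both matrices invertible. Stereographic projection from its two components identifies an open subset of \(R\times R\) with \(\A^{68}\), in such a way that the point at infinity of a general line maps to \(m_\infty\). By the claim, a general line of \(\A^{68}\) lies in \(V\). Hence any two general \(k\)-points of \(V\) are joined by a \(k\)-morphism \(\P^1\to V\).

\smallskip\noindent\emph{Step 4: local conditions.}
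Enlarge \(S\) once more. We require that it contain a nonsplit place \(v_0\), and that outside \(S\) the vector \(P\) be primitive and \(Q\) be integral with nondegenerate reduction. The definition of \(V\) then gives a model \(\mathcal V\) over the \(S\)-integers. We also require \(m_\infty\in\mathcal V(\cO_v)\) for \(v\notin S\).

We can arrange \eqref{eq:star} at each new place \(v\). Indeed, in an integral basis of \(K\otimes k_v\), the reduction of \(Q\) has at most one singular point. By Step 1 it has a smooth quadric section. Lift this section, and move it by \(\GL_6(\cO_v)\) so that it contains \([P]\).

For \(v\notin S\), put \(W_v=\mathcal V(\cO_v)\). If \((a,b)\in W_v\), with \(a,b\) primitive, then \(X_{a,b}\) has mild reduction. The reduction of any \(k_v\)-line misses the kernels of \(a\) and \(b\) modulo \(v\), so \(a\omega\) and \(b\omega\) are primitive when \(\omega\) is. By Lemma~\ref{lem:local}(2), \(\rho=1\) if \(v\) is nonsplit.

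For \(v\in S\), the map \(b\mapsto Q\circ b\) is smooth at \(a_v\). So there is \(b_v\), as close to \(a_v\) as we like, with \(X_{a_v,b_v}=X_v\). If \(v\) is nonsplit, take \(b_va_v^{-1}\in\mathcal U_v\). At \(v_0\), replace \(b_{v_0}\) by \(\operatorname{diag}(c,c^{-1},1,1,1,1)\,b_{v_0}\), where \(c\) is not a local norm. This diagonal matrix preserves \(Q\) and multiplies \(\varepsilon\) by \(c\). Let \(W_v\subset V(k_v)\) be a small neighborhood of \((a_v,b_v)\). By Lemma~\ref{lem:local}(1), for parameters in \(W_v\) we have \(\rho\ne1\) on all \(k_v\)-lines if \(v=v_0\), and \(\rho=1\) at the other nonsplit \(v\in S\).

\smallskip\noindent\emph{Step 5: approximation.}
By weak approximation, choose a general \(m_0\in V(k)\) lying in \(W_v\) for all \(v\in S\). Let \(T\) be the finite set of places with \(m_0\notin W_v\). Choose a general \(m_1\in V(k)\) lying in \(W_v\) for all \(v\in T\), and a morphism \(\gamma\colon\P^1\to V\) with \(\gamma(0)=m_0\) and \(\gamma(1)=m_1\). Since \(\P^1\) is proper, \(\gamma(\P^1(k_v))\subset W_v\) for all \(v\) outside a finite set \(T'\supset S\cup T\). Take \(t\in k\) close to \(1\) at \(T\) and close to \(0\) at \(T'\setminus T\). Then \((a,b)=\gamma(t)\) lies in \(W_v\) for every place \(v\).

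The threefold \(X=X_{a,b}\) is smooth and close to the \(X_v\), and it contains \([P]\). It has mild reduction at all finite places outside the original set \(S\). So (1) and (2) follow from Theorem~\ref{thm:known} and Lemma~\ref{lem:mild}. By Corollary~\ref{cor:reciprocity} it contains no \(k\)-line, and \(\End_kJ=\Z\) by Step 1. Corollary~\ref{cor:criterion} gives (3).
\qed

\section{Twists of a fixed threefold}\label{sec:twists}

In this section \(k\) is a global field of characteristic \(\ne2\), and \(G_K\) denotes the absolute Galois group of a field \(K\).

\subsection{Two lemmas on Galois cohomology}

The first lemma is a variant of Neukirch's construction of classes with cyclic decomposition groups \cite{Ne}, from which the use of three primes is taken.

\begin{lemma}\label{lem:three}
Let \(K\subset\Omega\) be finite Galois extensions of \(k\), let \(\Gamma=\Gal(K/k)\), and let \(\tau\) lie in the commutator subgroup of \(\Gal(\Omega/K)\). Let \(S\ne\emptyset\) be a finite set of places containing those that are archimedean, dyadic, or ramified in \(\Omega\). Then there are \(\xi\in H^1(k,\F_2[\Gamma])\) and three places outside \(S\), with Frobenius \(\tau\) in \(\Omega\), such that:
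\begin{enumerate}
\item \(\xi\) is trivial at the places of \(S\), and unramified away from the three places;
\item on a decomposition group at each of the three places, \(\xi\) is a ramified quadratic character times a single element of \(\Gamma\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call \(\pi\in K^\times\) \emph{admissible} if it is a square at all places above \(S\) and generates a prime \(\mathfrak p\) of the \(S\)-integers of \(K\) that has degree one over \(k\) and Frobenius \(\tau\) in \(\Omega\). Write \([\,\cdot\,/\mathfrak p]\in\F_2\) for the quadratic residue symbol.

Given a finite set of primes \(\mathfrak q\) outside \(S\), infinitely many \(\mathfrak p\) have an admissible generator with prescribed symbols \([\pi/\mathfrak q]\). Indeed, by class field theory, a generator with the required square classes exists when the Frobenius of \(\mathfrak p\) in a certain finite abelian extension \(H/K\) equals a given product of inertia elements at the \(\mathfrak q\). This product and \(\tau\) are both trivial on \(H\cap\Omega\), so Chebotarev's theorem applies.

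Let \(\pi,\pi'\) be admissible, and either equal or lying over distinct places of \(k\). Define a function on \(\Gamma\setminus\{1\}\) by \(\lambda(\pi,\pi')(\sigma)=[\sigma\pi/\mathfrak p']\). For any function \(r\) on \(\Gamma\setminus\{1\}\), put \(r^*(\sigma)=r(\sigma^{-1})\). Quadratic reciprocity gives \(\lambda(\pi',\pi)=\lambda(\pi,\pi')^*\).

We claim that \(\lambda(\pi,\pi)\) vanishes at every involution \(\sigma\). Write \(K=K^\sigma(\sqrt d)\) and \(\pi=u+w\sqrt d\), and consider the quaternion algebra \((u,-d\,\pi\,\sigma\pi)\) over \(K^\sigma\). Above \(S\) we have \(\pi=(a+b\sqrt d)^2\) locally, so \(\pi\,\sigma\pi\) is a square and \(u=a^2+db^2\); the algebra splits. At any other place not below \(\mathfrak p\), we may rescale \(d\) to be a unit. Then either both entries are units, or the second reduces to the nonzero square \((dw)^2\); again the algebra splits. By reciprocity it splits below \(\mathfrak p\), so \(u\equiv\sigma\pi/2\) is a square modulo \(\mathfrak p\). Reciprocity for \((2,\pi)\) shows that \(2\) is a square modulo \(\mathfrak p\). The claim follows.

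Consequently every function \(s\) of the form \(\lambda(\pi,\pi)\) can be written \(s=r_s+r_s^*\). Fix such an \(r_s\) for each \(s\). Choose admissible \(\pi_1,\pi_2,\dots\) successively, over distinct places of \(k\), and put \(s_i=\lambda(\pi_i,\pi_i)\). When choosing \(\pi_n\), impose the following conditions.
\begin{itemize}
\item If a function \(s\) has so far occurred exactly once, as \(s_i\), then \(\lambda(\pi_n,\pi_i)=r_s\).
\item If \(s\) has occurred exactly twice, as \(s_i=s_j\) with \(i<j\), then \(\lambda(\pi_n,\pi_i)=r_s^*\) and \(\lambda(\pi_n,\pi_j)=r_s\).
\end{itemize}
Eventually some \(s\) occurs a third time, say \(s_i=s_j=s_n\). Put \(x=\pi_i\pi_j\pi_n\). At each of its three primes, the symbol of \(\sigma x\) for \(\sigma\neq1\) is \((s+r_s+r_s^*)(\sigma)=0\). Let \(\xi\) correspond to \(x\) under Shapiro's isomorphism \(H^1(k,\F_2[\Gamma])\cong K^\times/K^{\times2}\). The coordinates of \(\xi|_{G_K}\) are the Kummer characters of the conjugates of \(x\), so \(\xi\) has the stated properties.
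\end{proof}

Let \(A\) be a principally polarized abelian variety over \(k\), and let \(A^\psi\) be its twist by a quadratic character \(\psi\). Write \(e_2\) for the Weil pairing on \(A[2]=A^\psi[2]\), and \(\langle\,,\rangle_A\) for the Cassels--Tate pairing on \(\Sel_2(A)\), both with values in \(\F_2\). If cocycles \(a,b\) represent Selmer classes, then \(a\cup b\) is everywhere locally trivial. Hence \(a\cup b=\partial\gamma\) for a cochain \(\gamma\colon G_k\to\F_2\). The following is a case of \cite[Theorem 3.2]{Sm} and \cite[Lemma 5.8]{Mo}; we recall the argument, which also works over function fields.

\begin{lemma}\label{lem:CT}
Suppose that \(a,b\) are Selmer classes for both \(A\) and \(A^\psi\), and that \(a,b,\gamma\) and the action on \(A[2]\) factor through a finite quotient \(\Gal(\Omega/k)\). Suppose that \(\psi\) is trivial at all places that are archimedean, dyadic, bad for \(A\), or ramified in \(\Omega\). If \(b\) vanishes on a decomposition group at each place where \(\psi\) ramifies, then
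\[
\langle a,b\rangle_{A^\psi}-\langle a,b\rangle_A=\sum_{\psi\text{ ramified at }v}\gamma(\Frob_v).
\]
\end{lemma}

\begin{proof}
Choose a cochain \(\tilde a\) in \(A[4]\) with \(2\tilde a=a\), and a \(\mathbb G_m\)-valued cochain \(\epsilon\) with \(\partial\epsilon=\partial\tilde a\cup b\). For each \(v\), choose a cocycle \(y_v\) in \(A[4]\) that lifts \(a\) and is trivial in \(H^1(k_v,A)\). By \cite[Section 12.2]{PS}, \(\langle a,b\rangle_A=\sum_v\inv_v((\tilde a-y_v)\cup b-\epsilon)\). Twisting changes \(\partial\tilde a\) by \(\psi\cup a\), so we may change \(\epsilon\) by \(\psi\cup\gamma\). If \(y'_v\) are the local lifts for \(A^\psi\), the difference of the pairings is
\[
\sum_v\inv_v\bigl((y_v'-y_v)\cup b+\psi\cup\gamma\bigr).
\]
Where \(\psi\) is trivial, take \(y'_v=y_v\). At the other places where \(\psi\) is unramified, all these cochains are unramified and the term vanishes. Where \(\psi\) ramifies, the term is \(\inv_v(\psi\cup\gamma)=\gamma(\Frob_v)\).
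\end{proof}

\subsection{Proof of Theorem~\ref{thm:twists} and Corollary~\ref{cor:proportion}}\label{sec:proof-twists}

Choose a basis of the pencil of \(X_0\) for which the singular members are given by the roots of a monic sextic \(f\). Put \(L=k[t]/(f)=k[\vartheta]\). The threefold
\[
\operatorname{Tr}_{L/k}\bigl(x^2/f'(\vartheta)\bigr)=\operatorname{Tr}_{L/k}\bigl(\vartheta x^2/f'(\vartheta)\bigr)=0
\]
in \(\P(L)\) is geometrically isomorphic to \(X_0\). By Euler's identities it contains the line spanned by \(1\) and \(\vartheta\). We may assume that \(X_0\) is this threefold, and we write \(F\) and \(J\) for its surface of lines and Jacobian.

The permutation module \(E=\F_2^6\) on the roots of \(f\) acts on \(X_0\) by sign changes. By \cite{Re,Wa}, the vectors of even weight act on \(F\) by translations, through a surjection onto \(M=J[2]\). The vectors of odd weight induce \(-1\) on \(J\), so they have fixed points on \(F\). Twisting by a cocycle \(\delta\) in \(E\) gives an intersection of two quadrics \(X_\delta\subset\P^5_k\). Its surface of lines \(F_\delta\) is a torsor under the twist of \(J\) by the parity character of \(\delta\). Adding an even cocycle to \(\delta\) changes \([F_\delta]\) by the image of the resulting class in \(H^1(k,M)\).

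Let \(K/k\) be a finite Galois extension, with group \(\Gamma\), that splits \(f\) and over which every odd vector has a fixed point on \(F\). Let \(S\neq\emptyset\) be any finite set containing the places that are archimedean, dyadic, ramified in \(K\), or at which \(f\) is not integral with unit discriminant. For a cocycle \(\xi\) in \(\F_2[\Gamma]\) and an element \(m\) of \(E\) or \(M\), write \(\xi m\) for the image of \(\xi\) under the module map \(1\mapsto m\).

\smallskip\noindent\emph{Local solubility.}
Put \(r=30\). Apply Lemma~\ref{lem:three} \(2r\) times, with \(\tau=1\), to obtain cocycles \(\xi_1,\dots,\xi_{2r}\). At each stage, add the earlier places to \(S\), and take \(\Omega\) to contain the splitting fields of the earlier cocycles. Then at each place where one \(\xi_i\) ramifies, all the others vanish.

If \(e_1,\dots,e_{2r}\in E\) are odd and \(\delta=\sum\xi_ie_i\), then \(F_\delta\) has points everywhere locally. Indeed, at the places of the initial set \(S\), the twist is trivial. Where some \(\xi_i\) ramifies, the place splits completely in \(K\) and \(\delta\) takes values in \(\{0,e\}\) for a single odd \(e\); a fixed point of \(e\) gives a local point. At all other places \(X_\delta\) has good reduction.

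The parity character \(\chi\) of \(\delta\) does not depend on the \(e_i\). Put \(A=J^\chi\). Taking differences of these locally trivial torsors, we see that
\[
a_{\mathbf m}=\sum_{i=1}^r\xi_im_i,\qquad b_{\mathbf n}=\sum_{j=1}^r\xi_{r+j}n_j\qquad(\mathbf m,\mathbf n\in M^r)
\]
lie in \(\Sel_2(A)\).

\smallskip\noindent\emph{Adjusting the pairing.}
Choose cochains \(\gamma_{\mathbf m,\mathbf n}\) with coboundary \(a_{\mathbf m}\cup b_{\mathbf n}\). Take \(\Omega\) so large that they and the \(\xi_i\) factor through \(\Gal(\Omega/k)\), and enlarge \(S\) accordingly. Suitable conjugates of inertia elements give \(g_1,\dots,g_{2r}\in G_K\) with \(\xi_i(g_i)=1\) and \(\xi_i(g_j)=0\) for \(i\ne j\). For an \(r\times r\) matrix \(T\) over \(\F_2\), let \(\tau_T\) be the product of the commutators \([g_i,g_{r+j}]\) with \(T_{ij}=1\).

Apply Lemma~\ref{lem:three} once more, with \(\tau=\tau_T\), to obtain \(\xi_0\). Let \(\psi\) be its image under the augmentation map, and put \(A_T=A^\psi\). The \(\xi_i\) with \(i\geq1\) vanish on \(\tau_T\). So the local solubility argument also applies to \(\delta=\sum_{i=0}^{2r}\xi_ie_i\), and \(a_{\mathbf m},b_{\mathbf n}\in\Sel_2(A_T)\). On \(G_K\), the cochain \(\gamma=\gamma_{\mathbf m,\mathbf n}\) satisfies \(\gamma(gg')=\gamma(g)+\gamma(g')+e_2(a_{\mathbf m}(g),b_{\mathbf n}(g'))\). Lemma~\ref{lem:CT} therefore gives
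\[
\langle a_{\mathbf m},b_{\mathbf n}\rangle_{A_T}-\langle a_{\mathbf m},b_{\mathbf n}\rangle_A=3\gamma(\tau_T)=\sum_{i,j}T_{ij}\,e_2(m_i,n_j).
\]

Let \(T\) range over a copy of the field \(\F_{2^r}\) in the matrix algebra. For a nonzero \(\beta\in\End_{\F_2}(M)\), consider the bilinear forms
\begin{equation}\label{eq:forms}
(\mathbf m,\mathbf n)\longmapsto\langle a_{\beta\mathbf m},b_{\mathbf n}\rangle_{A_T}.
\end{equation}
For two distinct \(T\), their difference has rank at least \(r\). So at most one \(T\) gives a form of rank less than \(r/2\). There are fewer than \(2^{16}<2^r\) choices of \(\beta\). We can thus fix \(T\) such that \eqref{eq:forms} has rank at least \(15\) for every \(\beta\ne0\). Write \(A'=A_T\).

\smallskip\noindent\emph{Stable irrationality.}
Varying \(e_1,\dots,e_r\), we obtain twists \(X_{\mathbf m}\), for \(\mathbf m\in M^r\), that are rational at all places. Their surfaces of lines satisfy \([F_{\mathbf m}]=[F_{\mathbf 0}]+a_{\mathbf m}\) in \(H^1(k,A')\).

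Suppose \(X_{\mathbf m}\) is retract rational. By Proposition~\ref{prop:criterion}, either \([F_{\mathbf m}]=0\), or \([\bPic^\lambda_{F_{\mathbf m}}]=0\) for a Galois-invariant class \(\lambda\in\NS(A'_\kbar)\) not divisible by \(2\). Identify \(A'\) with its dual, and let \(\beta_\lambda\in\End_kA'\) correspond to \(\lambda\). Then \(\beta_\lambda\) is nonzero on \(M\) \cite[Section 23, Theorem 3]{Mu}. The torsor \(\bPic^\lambda_{F_{\mathbf m}}\) is the twist of \(\bPic^\lambda_{A'}\) by \(F_{\mathbf m}\), so
\[
[\bPic^\lambda_{F_{\mathbf m}}]=[\bPic^\lambda_{A'}]\pm\beta_\lambda[F_{\mathbf m}].
\]
The first term on the right is killed by \(2\), because a pullback of the Poincar\'e bundle has class \(2\lambda\). By \eqref{eq:odd}, the whole expression depends only on \(\lambda\) modulo \(4\). As \(\NS(A'_\kbar)\) has rank at most \(6\), the vector \(\mathbf m\) must satisfy one of at most \(4^6+1\) conditions.

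If \(\mathbf m\) and \(\mathbf m'\) satisfy the same condition, then \(a_{\beta(\mathbf m-\mathbf m')}\) vanishes in \(H^1(k,A')\), where \(\beta\) is the corresponding \(\beta_\lambda\) or the identity. So \(\mathbf m-\mathbf m'\) lies in the left kernel of \eqref{eq:forms}. Each condition therefore holds for a fraction at most \(2^{-15}\) of \(M^r\). Since \(4^6+1<2^{15}\), some \(X_{\mathbf m}\) is not retract rational.

The abelian surface \(A'\) has bad reduction at places outside the initial set \(S\), which may be taken arbitrarily large. So we obtain infinitely many isomorphism classes.

It remains to find a \(k\)-point in the stated cases. Over function fields of odd characteristic, smooth intersections of two quadrics in \(\P^5\) satisfy the Hasse principle \cite{Ti}. Over number fields, such a threefold has a rational point if it has lines everywhere locally and its genus \(2\) curve has a divisor of degree \(1\) (\cite[Corollary 10.2]{IP}, \cite[Corollaire 8.7]{CT}). A factor of \(f\) of odd degree provides such a divisor. This proves Theorem~\ref{thm:twists}.

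\smallskip
For Corollary~\ref{cor:proportion}, fix for each \(C\) an intersection of two quadrics with associated curve \(C\) that contains a \(\Q\)-line; one exists because \(C(\Q)\ne\emptyset\) \cite[Theorem 29]{BGW}. Identify \(M\) with the even vectors of \(E\) that vanish at the marked Weierstrass point, and let \(X_{C,\xi}\) be the twist by \(\xi\in\Sel_2(J)\subset H^1(\Q,M)\). It has lines everywhere locally, so it is unirational by the previous paragraph. It has a \(\Q\)-line exactly when \(\xi\) comes from \(J(\Q)/2J(\Q)\).

The average size of \(\Sel_2(J)\) is \(3\), and this remains true in every subfamily defined by finitely many congruence conditions \cite{BG}. The curves whose quintic does not have Galois group \(S_5\) lie in such subfamilies of arbitrarily small density, so they contribute nothing to the average. For the other curves, \(\End_\Q J=\Z\) and \(\#J(\Q)/2J(\Q)=2^n\), where \(n\) is the rank. The average size of \(\Sel_3(J)\) is \(4\) \cite{RT}, and
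\[
2^n\le1+3^{n-1}\le1+\tfrac13\#\Sel_3(J).
\]
Hence the pairs for which \(X_{C,\xi}\) has a \(\Q\)-line have upper density at most \((7/3)/3=7/9\). Corollary~\ref{cor:criterion} finishes the proof.
\qed

\end{document}
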